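# A short proof that confined subgroups inherit high transitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Boudec and Matte Bon proved that if a highly transitive permutation group does not contain the finitary alternating group, then each of its confined subgroups is highly transitive outside a finite set. We give a self-contained one-page proof, with their optimal bound on the exceptional set. The proof also works when the ambient group is only finitely transitive. Separately, we give an elementary proof of their classification of the confined subgroups of the infinite symmetric group, with a sharp bound on the number of blocks.

## 1. Introduction

Throughout, $\Omega$ is an infinite set. The *support* $\operatorname{supp}\sigma$ of a permutation $\sigma$ is the set of points it moves, and $\sigma$ is *finitary* if its support is finite. We write $\operatorname{Alt}_f(\Omega)$ for the group of even finitary permutations.

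Tuples always have distinct entries. Two tuples are *disjoint* if they have no entry in common. A permutation group is *$k$-transitive* if it is transitive on $k$-tuples, and *highly transitive* if it is $k$-transitive for every $k$.

Let $G,H\le\operatorname{Sym}(\Omega)$. A finite set $P$ of non-trivial permutations is *confining for $(H,G)$* if
$$gPg^{-1}\cap H\neq\varnothing\qquad\text{for every }g\in G.$$
A subgroup $H\le G$ is *confined* in $G$ if some $P\subseteq G$ is confining for $(H,G)$. We write $\Omega_f$ for the union of the finite $H$-orbits, and $\Omega_\infty=\Omega\setminus\Omega_f$.

The main theorem of Le Boudec and Matte Bon is the following. We state it in its precise form [4, Theorem 1 and the last assertion of Theorem 3.12].

**Theorem A.** *Let $G\le\operatorname{Sym}(\Omega)$ be a highly transitive group that does not contain $\operatorname{Alt}_f(\Omega)$. Let $H\le G$ be confined, with a confining set $P\subseteq G$ of size $r$. Then $|\Omega_f|\le r-1$, and $H$ acts faithfully and highly transitively on $\Omega_\infty$.*

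The bound $r-1$ is optimal [4, Remark 3.13].

### Previous work

The only earlier proof I know is the original one. It passes to the closure of $H$ in $\operatorname{Sym}(\Omega)$ and then classifies all confined subgroups of $\operatorname{Sym}(\Omega)$ [4, Theorem 3.7]. This classification extends the one for $\operatorname{Alt}_f(\Omega)$ due to Sehgal and Zalesskii [7]. Its proof in [4] uses:

- an analysis of the $H$-invariant partitions of $\Omega$;
- a lemma from [3] that removes involutions from a confining set;
- the construction of displacement configurations;
- the commutator lemma for confined subgroups, which is the main result of [3];
- the Jordan–Wielandt theorem.

### What is new

The main contribution is the proof of Theorem A in Section 2. It needs no closure, no classification, and none of the five ingredients above.

The idea is as follows. Suppose that no element of $H$ sends a tuple $a$ to a tuple $b$, both in $\Omega_\infty$. Translating by elements of $H$ gives $r$ disjoint pairs $(a_i,b_i)$ with the same property. A single conjugation in $G$ then makes the $i$-th element of $P$ send $a_i$ to $b_i$, for all $i$ at once. That conjugate of $P$ misses $H$, which is impossible.

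This argument proves a stronger statement. The method of [4] does not give it, because that method needs $G$ to be dense in $\operatorname{Sym}(\Omega)$.

**Theorem B.** *Let $k\ge1$, let $G,H\le\operatorname{Sym}(\Omega)$, and let $P$ be a confining set for $(H,G)$ consisting of $r$ permutations with infinite support. If $G$ is $2kr$-transitive, then $|\Omega_f|\le r-1$ and $H$ is $k$-transitive on $\Omega_\infty$.*

The classification is no longer needed for Theorem A, but it also has a short proof, given in Section 3.

**Theorem C.** *Let $H\le\operatorname{Sym}(\Omega)$, let $P$ be confining for $(H,\operatorname{Alt}_f(\Omega))$, and let $r_1$ be the number of finitary elements of $P$. Then $\Omega_f$ is finite, and there is an $H$-invariant partition $\Omega_\infty=\Omega_1\sqcup\dots\sqcup\Omega_m$ into infinite sets with $\operatorname{Alt}_f(\Omega_i)\le H$ for all $i$. Moreover,*
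$$m=1\qquad\text{or}\qquad \binom{m+1}{2}\le r_1 .$$

Theorem C was proved in [4, Proposition 3.9] with the weaker bound $m\le\max(1,r_1)$. The bound above is sharp.

### Credit for the tools

Lemma 1 is P. M. Neumann's separation lemma [6, 1], a form of B. H. Neumann's coset covering lemma [5]. We include its standard proof.

The device of choosing distinct points $x,\sigma x$ and placing them by multiple transitivity appears in [4, Lemma 3.1], where it is used to rule out invariant partitions. Our observation is that the same device, applied to tuples and combined with Lemma 1, proves the whole theorem.

Lemma 3 is classical, as is the $3$-cycle argument in Step 3 of Section 3. Step 1 of that section compares two conjugates of one element of $P$, as is also done in [3].

## 2. Proof of Theorems A and B

**Lemma 1 (Neumann).** *Let $H\le\operatorname{Sym}(\Omega)$. If $A,B\subseteq\Omega_\infty$ are finite, then $hA\cap B=\varnothing$ for some $h\in H$.*

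*Proof.* We use induction on $|A|$, for all $B$ at once. The case $A=\varnothing$ is trivial, so let $a\in A$. Each $b\in B$ has an infinite orbit, so we can choose $h_b\in H$ with $h_bb\notin B$. By induction, some $h\in H$ sends $A\setminus\{a\}$ outside the finite set $B\cup\bigcup_{b\in B}h_b^{-1}B$. If $ha\notin B$, then $h$ works. If $ha=b\in B$, then $h_bh$ works. ∎

We will use the following observation several times.

> $(*)$ If $\sigma$ has infinite support and $F\subseteq\Omega$ is finite, there is a point $x$ such that $x$ and $\sigma x$ are distinct and lie outside $F$.

Indeed, any $x\in\operatorname{supp}\sigma\setminus(F\cup\sigma^{-1}F)$ will do.

**Lemma 2.** *Under the hypotheses of Theorem B, let $a_1,b_1,\dots,a_r,b_r$ be pairwise disjoint $j$-tuples, where $j\le k$. Then $b_i\in Ha_i$ for some $i$.*

*Proof.* Write $P=\{\sigma_1,\dots,\sigma_r\}$. Apply $(*)$ a total of $j$ times to each $\sigma_i$, each time avoiding all points already used. This gives $j$-tuples $x_1,\dots,x_r$ such that $x_1,\sigma_1x_1,\dots,x_r,\sigma_rx_r$ are pairwise disjoint. Since $G$ is $2jr$-transitive, some $g\in G$ satisfies
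$$gx_i=a_i\quad\text{and}\quad g\sigma_ix_i=b_i\qquad(1\le i\le r).$$
Then $g\sigma_ig^{-1}$ sends $a_i$ to $b_i$ for every $i$. Since $P$ is confining, one of these elements lies in $H$. ∎

**Proof of Theorem B.** By Lemma 2 with $j=1$, among any $2r$ distinct points there are two in the same $H$-orbit. So $H$ has finitely many orbits. Hence $\Omega_f$ is finite and $\Omega_\infty$ is infinite. If $|\Omega_f|\ge r$, then distinct points $a_1,\dots,a_r\in\Omega_f$ and $b_1,\dots,b_r\in\Omega_\infty$ contradict Lemma 2. Thus $|\Omega_f|\le r-1$.

Now let $a,b$ be $k$-tuples in $\Omega_\infty$. By Lemma 1 we can choose, one after another, pairwise disjoint tuples $a_1,\dots,a_r\in Ha$ and $b_1,\dots,b_r\in Hb$. By Lemma 2, $b_i\in Ha_i$ for some $i$. Therefore $Ha=Hb$. ∎

To deduce Theorem A we need only the well-known fact that its group $G$ has no non-trivial finitary element. We prove this too, for completeness.

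**Lemma 3.** *If the supports of two permutations $s,t$ meet in exactly one point, then $sts^{-1}t^{-1}$ is a $3$-cycle.*

*Proof.* Let $x$ be that point. Then $x,sx,tx$ are distinct, and $t$ fixes $sx$. The transposition $c=(x\ \ sx)$ agrees with $s$ on $\operatorname{supp}t$, so $sts^{-1}=ctc$. Hence $sts^{-1}t^{-1}=c\cdot tct^{-1}=(x\ \ sx)(tx\ \ sx)$, which is a $3$-cycle. ∎

**Proof of Theorem A.** Suppose that $s\in G$ is finitary and non-trivial. Choose $g\in G$ that fixes one point of $\operatorname{supp}s$ and sends the others outside $\operatorname{supp}s$. Lemma 3, applied to $s$ and $gsg^{-1}$, gives a $3$-cycle in $G$. By $3$-transitivity $G$ contains all $3$-cycles, and hence $\operatorname{Alt}_f(\Omega)$, contrary to the hypothesis.

So every non-trivial element of $G$ has infinite support, and Theorem B applies for every $k$. The action of $H$ on $\Omega_\infty$ is faithful, because an element of its kernel is supported in the finite set $\Omega_f$. ∎

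This completes the proof of the main theorem. Nothing below is needed for it.

## 3. Proof of Theorem C

Put $L=\operatorname{Alt}_f(\Omega)$ and $r=|P|$. The group $L$ is highly transitive. Call a three-element subset of $\Omega$ *good* if it is the support of a $3$-cycle in $H$. In that case $H$ contains both $3$-cycles with that support. Elements of $H$ send good sets to good sets.

**Step 1. Some confining set $Q$ for $(H,L)$ consists of finitary permutations.**

Let $S$ be the union of the supports of the finitary elements of $P$. By $(*)$, choose a point $x_\sigma$ for each non-finitary $\sigma\in P$ so that all the points $x_\sigma,\sigma x_\sigma$ are distinct and outside $S$. Let $Y$ consist of $S$ and the points $\sigma x_\sigma$. Choose $t_0,\dots,t_r\in L$ that fix every $x_\sigma$ and make $t_0Y,\dots,t_rY$ pairwise disjoint.

For each $\sigma\in P$, the $r+1$ conjugates $t_i\sigma t_i^{-1}$ are distinct. Indeed, if $\sigma$ is finitary, they have disjoint non-empty supports. Otherwise they send $x_\sigma$ to the distinct points $t_i\sigma x_\sigma$. Each of these conjugates also agrees with $\sigma$ outside a finite set. Hence
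$$Q=\{(t_i\sigma t_i^{-1})(t_j\sigma t_j^{-1})^{-1}\ :\ \sigma\in P,\ i\ne j\}$$
is a finite set of non-trivial finitary permutations.

Let $g\in L$. Each of the $r+1$ elements $gt_i$ conjugates some member of $P$ into $H$. Two of them, say $gt_i$ and $gt_j$, do so for the same $\sigma$. Then $g(t_i\sigma t_i^{-1})(t_j\sigma t_j^{-1})^{-1}g^{-1}\in H$. So $Q$ is confining.

**Step 2. Every sufficiently large subset of $\Omega$ contains a good set.**

Let $T$ be the union of the supports of the elements of $Q$. Fix a prime $p>\max(|Q|,|T|)$, and label the points of $T$ by distinct elements of $\mathbb F_p$. Let $W\subseteq\Omega$ have $p^2$ elements, and write $W=\{w(u,v):u,v\in\mathbb F_p\}$.

For each of the $p^2$ affine functions $\ell\colon\mathbb F_p\to\mathbb F_p$, choose $g_\ell\in L$ with $g_\ell u=w(u,\ell(u))$ for all $u\in T$. Then choose $\tau_\ell\in Q$ with $g_\ell\tau_\ell g_\ell^{-1}\in H$.

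Since $|Q|<p$, some $\tau\in Q$ equals $\tau_\ell$ for more than $p$ functions $\ell$. Fix $u_0\in\operatorname{supp}\tau$. Two of these functions, $\ell\neq\ell'$, agree at $u_0$. Being affine, they agree nowhere else. So the supports of $g_\ell\tau g_\ell^{-1}$ and $g_{\ell'}\tau g_{\ell'}^{-1}$ meet in exactly one point. Both elements lie in $H$ and are supported in $W$. By Lemma 3, $W$ contains a good set.

**Step 3. The partition.**

Write $x\sim y$ if $x=y$ or some good set contains both points. We first prove:

> $(**)$ If $\{x,y,z\}$ is good, $z\sim w$ and $w\notin\{x,y\}$, then $\{x,y,w\}$ is good.

We may assume that $w\ne z$. Let $\{z,w,u\}$ be good. If $u\notin\{x,y\}$, then $(z\ w\ u)\in H$ sends $\{x,y,z\}$ to $\{x,y,w\}$. If $u\in\{x,y\}$, then $(z\ u\ w)\in H$ does so. This proves $(**)$.

Suppose that $x,z,w$ are distinct and $x\sim z\sim w$. Take a good set $\{x,y,z\}$. Either $w=y$, or $\{x,y,w\}$ is good by $(**)$. In both cases $x\sim w$. Thus $\sim$ is an $H$-invariant equivalence relation.

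If $x,y,w$ are distinct points of one class $C$, take a good set $\{x,y,z\}$. Then $z\sim w$, so $\{x,y,w\}$ is good by $(**)$. Hence $\operatorname{Alt}_f(C)\le H$.

By Step 2 there are finitely many classes. The union of the finite classes is therefore a finite $H$-invariant set. Every point of an infinite class $C$ has an infinite orbit, since $\operatorname{Alt}_f(C)\le H$. So $\Omega_f$ is the union of the finite classes, and the infinite classes $\Omega_1,\dots,\Omega_m$ form the required partition.

**Step 4. The bound on $m$.**

Suppose that $m\ge2$ and $r_1<\binom{m+1}2$. For each finitary $\sigma\in P$, pick $y_\sigma\in\operatorname{supp}\sigma$ and join $y_\sigma$ to $\sigma y_\sigma$ by an edge. This gives a finite graph $\Gamma$ with at most $r_1$ edges.

Colour $\Gamma$ properly with the least possible number $c$ of colours. Any two colour classes are joined by an edge, since otherwise they could be merged. So $\binom c2\le r_1$, and therefore $c\le m$.

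By $(*)$, choose $u_\sigma,v_\sigma$ for each non-finitary $\sigma\in P$ so that all the points $u_\sigma,\sigma u_\sigma,v_\sigma,\sigma v_\sigma$ are distinct and are not vertices of $\Gamma$. Choose $g\in L$ that sends

- the vertices of colour $i$ into $\Omega_i$, for $1\le i\le c$;
- the points $u_\sigma,v_\sigma,\sigma u_\sigma$ into $\Omega_1$, and the points $\sigma v_\sigma$ into $\Omega_2$.

For every $\sigma\in P$, the conjugate $g\sigma g^{-1}$ sends two points of one block into different blocks. If $\sigma$ is not finitary, these points are $gu_\sigma$ and $gv_\sigma$. If $\sigma$ is finitary, they are $gy_\sigma$ and any fixed point of $g\sigma g^{-1}$ in the same infinite block. Since $H$ preserves the partition, $gPg^{-1}\cap H=\varnothing$. This is a contradiction. ∎

**Sharpness.** Split $\Omega$ into $m\geq 2$ infinite sets $\Omega_i$, and let $H=\prod_i\operatorname{Sym}(\Omega_i)$. By the pigeonhole principle, the $\binom{m+1}2$ transpositions of a fixed $(m+1)$-element set form a confining set for $(H,\operatorname{Sym}(\Omega))$.

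## 4. Consequences

**The classification [4, Theorem 3.7].** Suppose that $H$ has the structure described in Theorem C. Any set of $|\Omega_f|+2m+1$ points has three points in one block $\Omega_i$. So, as noted in [4], the $3$-cycles supported in a fixed set of this size form a confining set for $(H,\operatorname{Sym}(\Omega))$. Together with Theorem C, this shows that the following are equivalent:

1. $H$ is confined in $\operatorname{Sym}(\Omega)$;
2. $(H,\operatorname{Alt}_f(\Omega))$ has a confining set;
3. $\Omega_f$ is finite, and $\Omega_\infty$ has a finite $H$-invariant partition into infinite sets $\Omega_i$ with $\operatorname{Alt}_f(\Omega_i)\le H$.

**The remaining case of [4, Theorem 3.12].** Suppose that $\operatorname{Alt}_f(\Omega)\le G\le\operatorname{Sym}(\Omega)$ and that $P$ is confining for $(H,G)$. Then Theorem C applies directly. The stabilizer of $\Omega_i$ in $H$ contains $\operatorname{Alt}_f(\Omega_i)$, so it is highly transitive on $\Omega_i$. Also $m\le\max(1,r_1)$, and if $r_1=0$ then Theorem B gives $|\Omega_f|\le|P|-1$. With Theorem A, this recovers every assertion of [4, Theorem 3.12].

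**A quantitative form of [4, Corollary 2].** As in [4], call a group *partially finitary* if it is isomorphic to a group between $\operatorname{Alt}_f(\Omega)$ and $\operatorname{Sym}(\Omega)$ for some infinite $\Omega$.

**Corollary D.** *Let $G$ be an infinite group that is not partially finitary, and let $H\le G$ have a confining set $P\subseteq G$ of size $r$. If $H$ has no faithful $k$-transitive action on an infinite set, then $G$ has no faithful $2kr$-transitive action.*

*Proof.* This is the only place where we use an outside result. The Jordan–Wielandt theorem [2, Theorem 3.3D] says that a primitive group on an infinite set $\Omega$ with a non-trivial finitary element contains $\operatorname{Alt}_f(\Omega)$.

Suppose that $G$ acts faithfully and $2kr$-transitively on a set $\Omega$, which is necessarily infinite. The action is $2$-transitive and hence primitive, so $G$ has no non-trivial finitary element. By Theorem B, $H$ is $k$-transitive on the cofinite set $\Omega_\infty$. This action is faithful because its kernel consists of finitary elements. That contradicts the hypothesis on $H$. ∎

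## References

[1] B. J. Birch, R. G. Burns, S. Oates Macdonald and P. M. Neumann, *On the orbit-sizes of permutation groups containing elements separating finite subsets*, Bull. Austral. Math. Soc. 14 (1976), 7–10.

[2] J. D. Dixon and B. Mortimer, *Permutation Groups*, Graduate Texts in Mathematics 163, Springer, 1996.

[3] A. Le Boudec and N. Matte Bon, *A commutator lemma for confined subgroups and applications to groups acting on rooted trees*, arXiv:2006.08677.

[4] A. Le Boudec and N. Matte Bon, *Confined subgroups and high transitivity*, Ann. Henri Lebesgue 5 (2022), 491–522. Statement numbers refer to arXiv:2012.03997, version dated November 19, 2021.

[5] B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. 29 (1954), 236–248.

[6] P. M. Neumann, *The structure of finitary permutation groups*, Arch. Math. 27 (1976), 3–17.

[7] S. K. Sehgal and A. E. Zalesskii, *Induced modules and some arithmetic invariants of the finitary symmetric groups*, Nova J. Algebra Geom. 2 (1993), 89–105.
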